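\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{{\rm e}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}

\title{The smallest phase defect in bcc Helium\\ and the exact law for the thermal growth of defect lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dislocations in pure bcc $^3$He have been interpreted as vortex lines in the phase of coherent zero-point dipoles. Their growth was attributed to loops of energy $2E_0$, where $E_0$ is the cost of one dipole flip. We solve the loop problem on the lattice, keeping the full cosine phase energy. The defect of least energy is unique up to symmetry: two neighboring dipoles turned by $\pm\pi/2$, with a relaxed tail. For nearest-neighbor coupling on the bcc lattice its energy obeys $0.924E_0<E_*<0.931E_0$. We prove that in the infinite crystal the length of defect line per atom is asymptotic to $CT^{1/2}\exp(-E_*/T)$ as $T\to0$, and we give $C$ exactly. The same law holds for the XY model on the simple cubic and fcc lattices.
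\end{abstract}

\vspace{0.3in}

In ultrapure bcc $^3$He the length of the dislocation network is observed to increase exponentially with temperature. The activation energy, about 3\,K at 24.3\,cm$^3$/mole, is close to that of mass diffusion (experiments quoted in \cite{gov}). Gov \cite{gov} interpreted these dislocations as vortex lines of a complex order parameter, and attributed their growth to the activation of the smallest vortex loop. Here we find that loop exactly and derive the growth law, including its prefactor.

In the underlying model \cite{model} each atom carries a zero-point dipole with a phase $\theta_z$. The phases are locked in the ground state, and reversing one dipole costs $E_0$. In \cite{gov} the loop energy was estimated from the continuum limit of a nearest-neighbor scalar-product interaction, which is the XY model. The smallest loop was identified with two adjacent flips, of energy $2E_0$, and an Arrhenius law was inferred from this identification. Neither step was proved.

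Vortex lines in the XY model have long been studied by simulation \cite{ksw}. Analytic estimates usually replace the cosine by Villain's periodic Gaussian \cite{jkkn}. The closest rigorous results known to us concern that model in two dimensions. Garban and Sep\'ulveda \cite{gs} obtained lower bounds on vortex effects, with the predicted exponent and an undetermined factor $\ee^{o(1/T)}$, from the harmonic extension of phases $\pm\pi/2$ on a bond. For the cosine model, the known expansions and Gaussian limits \cite{bflls,nw} describe spin waves and do not resolve exponentially small terms. Rigorous work on elastic dislocation gases \cite{bchmr} establishes order, without a sharp density law. To our knowledge, neither the least-energy vortex nor the asymptotic vortex density has been established for the cosine model.

We consider classical phases on a three-dimensional Bravais lattice, with energy
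\begin{equation}
H(\theta)=\sum_b J_b\,h(\nabla_b\theta),\qquad h(t)=1-\cos t .
\label{H}
\end{equation}
The bonds $b$ have bounded length and include three primitive vectors. The couplings $J_b>0$ are translation invariant. One flip costs $E_0=2\sum_{z'}J_{zz'}$. Averages and probabilities at temperature $T=1/\beta$ refer to any infinite-volume limit of periodic boxes. Thus the volume becomes infinite before $T\to0$.

Let $[t]\in(-\pi,\pi]$ denote $t$ modulo $2\pi$. A simple closed circuit $p$ with no antiparallel bond has winding number $q_p=(2\pi)^{-1}\sum_{b\in p}[\nabla_b\theta]$. Let $V_p$ be the closure of the set $\{q_p\ne0\}$. We shall prove three statements.

\medskip\noindent
(I) {\em For each bond $e=xy$ there is a configuration $\phi^e$, of energy $E_e<E_0$, with $\phi_x=\pi/2$, $\phi_y=-\pi/2$ and all other phases relaxed inside $(-\pi/2,\pi/2)$. It determines two numbers $\kappa_e>0$ and $g_e$, defined in (\ref{kappa}) and (\ref{g}). Suppose that
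\begin{equation}
g_e<\kappa_e\quad\mbox{for all }e\in p .
\label{crit}
\end{equation}
Then the least energy in $V_p$ is $E_p=\min_{e\in p}E_e$. Up to a global rotation, it is attained only by the configurations $\pm\phi^e$ with $e\in p$ and $E_e=E_p$.}

\medskip\noindent
(II) {\em Condition (\ref{crit}) holds for equal nearest-neighbor couplings $J$ on the simple cubic, bcc and fcc lattices. On the bcc lattice, where $E_0=16J$, the common value $E_*$ of the $E_e$ satisfies}
\begin{equation}
14.79\,J<E_*<14.89\,J .
\label{bcc}
\end{equation}

\noindent
(III) {\em Under (\ref{crit}), as $T\to0$,
\begin{equation}
P(q_p\neq0)=\big(2+o(1)\big)\,T^{1/2}\sum_{e\in p}A_e\,\ee^{-E_e/T},
\qquad
A_e=\frac{1}{\kappa_e\sqrt{2\pi{\cal R}_e\det(1-K_e)}} .
\label{law}
\end{equation}
Here ${\cal R}_e$ is the effective resistance between $x$ and $y$ for conductances $J_b$, and $K_e$ is the trace-class operator defined after (\ref{hess}). Without (\ref{crit}), the right side of (\ref{law}) is still a lower bound.}

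\medskip
To obtain a line length on the three cubic lattices, build primitive cells on three nearest-neighbor bonds of length $d$. Join the centers of adjacent cells whenever their common face has nonzero winding. There are three faces per atom and four bonds per face, so the mean length of defect line per atom is
\begin{equation}
\ell(T)=\big(24+o(1)\big)\,d\,A\,T^{1/2}\,\ee^{-E_*/T},
\label{length}
\end{equation}
where $A$ is the common value of the $A_e$. Counting other circuits changes only the numerical factor.

\medskip
We begin with the construction of the loop. Put
\[
\cE(f)=\sum_bJ_b(\nabla_bf)^2,\qquad (Lf)_z=\sum_{z'}J_{zz'}(f_z-f_{z'}),
\]
and let $G$ be the Green function of $L$. We use two standard facts. First, a function with $\cE(f)<\infty$ is a constant plus an element of $\cD$, the $\cE$-closure of the finitely supported functions. Elements of $\cD$ vanish at infinity and satisfy $\sup f^2\le C\cE(f)$ \cite{soardi}. Second, the $n$-th differences of $G$ are $O(|z|^{-1-n})$ for $n=0,1,2$ \cite{ll}. The letter $C$ denotes constants independent of $T$.

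Fix $e=xy$ and drop its label. Let $U$ be the lattice without $x$ and $y$; it is connected. Let $\cE_U$ and $L_U$ contain only the bonds inside $U$, and let $(\cdot,\cdot)$ be the scalar product on $U$. Define $j_x(z)=J_{xz}$, $j_y(z)=J_{yz}$ and $j_\pm=j_x\pm j_y$.

Minimize $H$ over configurations with values in $[-\pi/2,\pi/2]$ that are odd under $z\mapsto x+y-z$ and have $\phi_x=\pi/2$. A minimizer $\phi$ exists by compactness and Fatou's lemma. Being odd and of finite energy, it lies in $\cD$. Write $s=\sin\phi$ and $c=\cos\phi$.

If $|\phi_z|=\pi/2$ at some $z\in U$, minimality forces $\sum_{z'}J_{zz'}c_{z'}\le0$. Then $c$ vanishes at all neighbors of $z$, and so throughout $U$, which is impossible. Hence $c_0=\min_Uc>0$, and $\partial H/\partial\phi_z=0$ on $U$. Every configuration in this class has
\begin{equation}
H=E_0-(j_-,s)+\tfrac12\cE_U(s)+\tfrac12\cE_U(c).
\label{split}
\end{equation}
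Some atom is bonded to $x$ but not to $y$, so $j_-\ne0$. A small tilt therefore lowers (\ref{split}) below $E_0$. It follows that $E_e<E_0$ and $(j_-,s)>0$. The torque on $x$ is
\begin{equation}
\kappa=\partial H/\partial\phi_x=-\partial H/\partial\phi_y=(j_x,c)>0 .
\label{kappa}
\end{equation}

Let $\lambda_z=\sum_{z'}J_{zz'}h(\phi_z-\phi_{z'})$, which is summable, and put $Q(f)=\cE(f)-\sum_z\lambda_zf_z^2$. With $1_x$ the indicator of $x$, the equilibrium equations read
\begin{equation}
(L-\lambda)s=0,\qquad (L-\lambda)c=-\kappa(1_x+1_y).
\label{EL}
\end{equation}
We use the positive solution $c$ to factorize $Q$, a classical device also used for Ginzburg--Landau minimizers \cite{insz}. For $f\in\cD$ with $f_x=f_y=0$, summation by parts gives
\begin{equation}
Q(f)=\sum_{zz'\subset U}J_{zz'}\,c_zc_{z'}\Big(\frac{f_z}{c_z}-\frac{f_{z'}}{c_{z'}}\Big)^2 .
\label{factor}
\end{equation}
On this subspace $Q$ is positive definite and differs from $\cE$ by a compact form, so it is coercive. Hence
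\begin{equation}
-4g=\min\{Q(f):\ f\in\cD,\ f_x=f_y=1\}
\label{g}
\end{equation}
is finite. By (\ref{EL}), subtracting $\frac12(f_x-f_y)s$ from $f$ does not change $Q$. Therefore
\begin{equation}
Q(f)\ge-g\,(f_x+f_y)^2\qquad(f\in\cD).
\label{Qlow}
\end{equation}
When $f_x+f_y=0$, equality holds only for $f=f_xs$.

We can now prove that no other defect is cheaper. Take any configuration of finite energy and set $S=(\cos\theta,\sin\theta)$, so that $H=\frac12\cE(S)$. Rotate it so that $S\to(1,0)$ at infinity. Put $m=(c,s)$, $v=S-m$ and $\Sigma=S_x+S_y=v_x+v_y$. Since $m\cdot v=-|v|^2/2$, equations (\ref{EL}) and (\ref{Qlow}) give
\begin{equation}
H(\theta)-E_e=\tfrac12Q(v^1)+\tfrac12Q(v^2)-\kappa\Sigma^1
\ \ge\ -\tfrac12g|\Sigma|^2-\kappa\Sigma^1 ,
\label{cert}
\end{equation}
where superscripts denote components.

If $\theta\in V_p$, then for some bond $e=xy$ of $p$ a shortest arc from $S_x$ to $S_y$ contains the angle $\pi$. Let this arc have half-length $\alpha\le\pi/2$ and midpoint $\pi+\chi$, where $|\chi|\le\alpha$. Then
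\[
-\Sigma^1=2\cos\alpha\cos\chi\ge2\cos^2\alpha=\tfrac12|\Sigma|^2 ,
\]
and (\ref{cert}) becomes
\begin{equation}
H(\theta)\ge E_e+\tfrac12(\kappa-g)|\Sigma|^2 .
\end{equation}
Under (\ref{crit}), $H(\theta)=E_e$ requires $\Sigma=0$ and $v=s\,v_x$, that is, $S=(c,0)+sS_x$. At a site of $U$ with $s\ne0$, the condition $|S|=1$ forces $S_x=(0,\pm1)$. Thus $\theta=\pm\phi$.

Conversely, all bonds other than $e$ have $|\nabla\phi|<\pi$. An arbitrarily small increase of $\phi_x$ therefore gives winding $\pm1$ to every circuit through $e$, and to no other. This is a vortex loop around the single bond $e$, so $\pm\phi\in V_p$ and (I) is proved.

We shall also need the decay of $\phi$. With $\tau=\tan\phi$, equilibrium on $U$ reads
\[
\sum_{z'\in U}J_{zz'}c_{z'}(\tau_z-\tau_{z'})=j_-(z).
\]
If $\tau_z>0$, then $c_{z'}(\tau_z-\tau_{z'})\ge c_z(\tau_z-\tau^+_{z'})$, where $\tau^+=\max(\tau,0)$. For $\tau_{z'}\ge0$ this holds because the cosine decreases. For $\tau_{z'}<0$ it follows from $c_{z'}\tau_z+|s_{z'}|\ge s_z$. At sites with $\tau_z\le0$ we have $L_U\tau^+\le0$. Hence
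\begin{equation}
L_U\tau^+\le j_x/c_0 .
\label{kato}
\end{equation}
The maximum principle and oddness give $\phi=O(|z|^{-1})$, so $\lambda s=O(|z|^{-3})$. The representation $s=G(\lambda s)$ then gives $\nabla s=O(|z|^{-2}\log|z|)$, which improves the source to $\lambda s=O(|z|^{-5}\log^2|z|)$. This source is odd, so it has zero sum, and its first moment is finite. Using the representation once more,
\begin{equation}
\phi=O(|z|^{-2}),\qquad\nabla\phi=O(|z|^{-3}).
\label{decay}
\end{equation}

\medskip
Next we evaluate the loop on the cubic lattices. Set $J=1$, and let $\nu$ be the coordination number. The function $F=\nu G(\cdot-x)$ equals Watson's constant $u$ at $x$ \cite{watson}. It equals $u-1$ at the neighbors of $x$ and is at most $u-1$ elsewhere. Consequently
\[
L_UF=j_x(F_x-F)+j_y(F_y-F)\ge j_x .
\]
Comparison with (\ref{kato}) gives $\tau^+\le(u-1)/c_0$. Since $c_0=\cos(\max_U\phi)$, this means $c_0^2\ge u(2-u)$.

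Insert $f=1_x+1_y+f'$ in (\ref{g}), with $f'$ supported in $U$. Using $Q(1_x+1_y)=(j_-,s)-4$ and then (\ref{factor}), we find
\[
4g=4-(j_-,s)+\sup_{f'}\big[2(j_+,f')-Q(f')\big]\le4+c_0^{-2}(j_+,L_U^{-1}j_+).
\]
By inversion symmetry and $L_U^{-1}j_x\le F$,
\[
(j_+,L_U^{-1}j_+)\le2(j_+,F)=4(\nu-1)(u-1)-2 .
\]
Here we used $(j_x,F)=(\nu-1)(u-1)$ and $(j_y,F)=\nu(u-1)-u$. Therefore
\begin{equation}
g\le1+\frac{(\nu-1)(u-1)-\frac12}{u(2-u)},\qquad
\kappa\ge(\nu-1)\sqrt{u(2-u)} .
\end{equation}
These bounds verify (\ref{crit}):
\begin{center}
\begin{tabular}{lcccc}
 & $\nu$ & $u$ & $g<$ & $\kappa>$\\ \hline
simple cubic & 6 & 1.51639 & 3.84 & 4.28\\
bcc & 8 & 1.39320 & 3.67 & 6.43\\
fcc & 12 & 1.34466 & 4.74 & 10.32
\end{tabular}
\end{center}

For the bcc energy, put $\Psi=8[G(\cdot-x)-G(\cdot-y)]$. In units of half the cube edge, the exact values of $8G$ at $(2,0,0)$, $(2,2,0)$ and $(2,2,2)$ are \cite{joyce}
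\[
\frac{4}{\pi^2u},\qquad u-\frac{16}{\pi^2u},\qquad 4u-8+\frac{36}{\pi^2u}.
\]
The seven neighbors of $x$ in $U$ are corners of a cube. On them $\Psi$ takes the values $\Psi_1=0.10230$ (three times), $\Psi_2=0.16360$ (three times) and $\Psi_3=0.20228$. These values have sum exactly $1$, and their squares have sum $M=0.15261$. Also $L_U\Psi=j_--j_+\Psi$, so $\cE_U(\Psi)=2-2M$ and $|\Psi|\le\Psi_3$ on $U$. The trial state $s=\Psi$ in (\ref{split}) gives
\[
E_*\le14+\frac{1-M}{1-\Psi_3^2}<14.89 .
\]

In the other direction, (\ref{split}) implies $E_*\ge16-\frac12(j_-,L_U^{-1}j_-)$. Write $j_-=\frac76L_U\Psi+\varrho$. The remainder $\varrho$ is odd and equals $\frac76(\Psi-\frac17)$ on the seven corners. Expanding,
\[
(j_-,L_U^{-1}j_-)=\frac{35+49M}{18}+(\varrho,L_U^{-1}\varrho).
\]
By Thomson's principle, the last term is at most the dissipation of any current in $U$ with source $\varrho$. Send $0.0231$ along each of the three cube edges from the $\Psi_3$ corner to the $\Psi_2$ corners. Send $0.0237$ along each of the six edges from these to the $\Psi_1$ corners. Route each edge $zz'$ through the atom $z+z'-x$. This uses 18 distinct bonds, each carrying less than $0.024$. Adding the inverted current around $y$ gives a dissipation below $4\cdot18\cdot0.024^2<0.042$. Hence $E_*>16-\frac12(2.360+0.042)>14.79$, which proves (II).

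\medskip
We pass to finite temperature. The difficulty is that infinitely many gapless spin waves accompany an exponentially rare event. Two inequalities control them uniformly in the volume. Write $t_b=[\nabla_b\theta]$ and $h_b=h(t_b)$. For finitely supported $w$ and $r$, with $0\le w_b\le(1-\delta)J_b$,
\begin{align}
\Big\langle\exp\Big(\beta\sum_bw_bh_b\Big)\Big\rangle&\le\exp\Big(\frac C\delta\sum_bw_b\Big),
\label{mom}\\
\Big\langle\exp\Big(\beta\sum_br_b\sin t_b\Big)\Big\rangle&\le\exp\Big(\beta\sum_b\frac{r_b^2}{2J_b}\Big).
\label{cur}
\end{align}

It suffices to prove these in a periodic box of $N$ atoms. Keeping only a spanning tree gives $Z(\beta)\le(C/\beta)^{(N-1)/2}$. Confining all phases to within $\beta^{-1/2}$ of one of them gives $Z(\beta)\ge(C\beta)^{-(N-1)/2}$ for $\beta\ge1$. By Jensen's inequality,
\[
\tfrac12\beta\langle H\rangle\le\log[Z(\beta/2)/Z(\beta)]\le CN .
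\]
Thus $\langle h_b\rangle\le C/\beta$, a bound which is trivial for $\beta<1$. Ginibre's inequality \cite{ginibre} states that $\langle\cos t_b\rangle$ is nondecreasing in each nonnegative coupling. Hence $\langle h_b\rangle\le C/(\delta\beta)$ for all couplings $J-aw$ with $0\le a\le1$. Integrating $\partial_a\log Z$ gives (\ref{mom}).

For (\ref{cur}), write $J\cos t+r\sin t=J'\cos(t-\omega)$, where $J\le J'\le J+r^2/2J$. The Fourier coefficients of $\ee^{\beta J'\cos t}$ are positive, so removing the shifts $\omega$ cannot decrease the partition function. Replacing $J'$ by $J$ then costs at most the factor in (\ref{cur}).

These inequalities imply that $\sqrt\beta\,t_b$ converges in law, on every finite set of bonds, to the gradient $\gamma$ of the Gaussian field with covariance $G$. Limits of this kind are known \cite{bflls,nw}, and we include a short proof for the present setting.

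The variables are tight because $\langle h_b\rangle\le C/\beta$. Any limit $\gamma$ has zero sum around closed circuits. Write $a\cdot\gamma=\sum_bJ_ba_b\gamma_b$, and let ${\bf E}$ denote its expectation. By (\ref{cur}), ${\bf E}\,\ee^{a\cdot\gamma}\le\ee^{a\cdot a/2}$. Hence $a\mapsto a\cdot\gamma$ extends continuously, in mean square, to square-summable $a$. For finitely supported $f$, a shift of the phases gives
\[
\big\langle\ee^{-\beta[H(\theta+f/\sqrt\beta)-H(\theta)]}\big\rangle=1 .
\]
The integrand is uniformly integrable by (\ref{cur}). Passing to the limit yields ${\bf E}\,\ee^{-\nabla f\cdot\gamma}=\ee^{\cE(f)/2}$. Finally, a field orthogonal to all circuits is the gradient of an element of $\cD$. Thus gradients and circuits span a dense subspace, and the law of $\gamma$ is determined.

We now show that only the neighborhoods of $\pm\phi^e$ contribute to (\ref{law}). Fix a small $\epsilon>0$. Let $\Lambda$ consist of the sites whose primitive coordinates relative to $x$ are at most $R=\lceil\beta^{2/3}\rceil$ in modulus. Let $\cB$ be the set of bonds meeting $\Lambda$, and let $\phi^R$ equal $\phi^e$ in $\Lambda$ and zero outside. Define
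\[
\cN_e^\pm=\big\{\,|[\nabla_b(\theta\mp\phi^R)]|\le\epsilon\ \mbox{ for all }b\in\cB\,\big\}.
\]
For small $\epsilon$ these events, with $e\in p$, are disjoint. Under (\ref{crit}) we claim that, for some $\Delta'>0$ and all large $\beta$,
\begin{equation}
P\Big(V_p\setminus\bigcup_{e\in p,\,\pm}\cN_e^\pm\Big)\le\ee^{-\beta(E_p+\Delta')} .
\label{loc}
\end{equation}

Let $H_B$ be the energy of a finite set $B$ of bonds. By (\ref{mom}), for every $\delta\in(0,1)$,
\begin{equation}
P(H_B\ge E)\le\ee^{C|B|/\delta-(1-\delta)\beta E}.
\label{ld}
\end{equation}
Put $\Delta=\min_bJ_bh(\epsilon/2)$. Choose a finite $B_0\supset p$ such that, for every $e\in p$, we have $H_{B_0}(\phi^e)>E_e-\Delta/4$ and $|\nabla\phi^e|<\epsilon/4$ off $B_0$. Call $\theta$ {\em close} to $\pm\phi^e$ if their phase differences on $B_0$ differ by less than $\epsilon'$ modulo $2\pi$. Here $\epsilon'<\epsilon$ is so small that closeness implies $H_{B_0}(\theta)>E_e-\Delta/2$.

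The configurations of $V_p$ that are close to none of the $\pm\phi^e$ form a compact set in the product topology. On it $H>E_p$, by (I). The continuous functions $H_B$ increase to $H$, so some fixed $H_B$ has a minimum greater than $E_p$ on this set. Then (\ref{ld}) applies.

If instead $\theta$ is close to $\pm\phi^e$ but lies outside $\cN_e^\pm$, some $b\in\cB\setminus B_0$ has $|t_b|>\epsilon/2$. Then $H_{B_0\cup\{b\}}>E_p+\Delta/2$. Applying (\ref{ld}) to each of the $O(R^3)$ choices of $b$ proves (\ref{loc}).

It remains to compute the weight of one loop. This part does not use (\ref{crit}). Write $\theta=\phi^R+\eta$, and from now on let $t_b=[\nabla_b\eta]$, with $t_e=[\eta_x-\eta_y]$. The event $\cN_e^+$ becomes
\[
\cS=\{|t_b|\le\epsilon\ \mbox{on}\ \cB\}.
\]
On $\cS$, and also with $3\epsilon$ in place of $\epsilon$, the field $t$ is the gradient of a real function in $\Lambda$. Indeed, the circuits in $\Lambda$ are generated by circuits of bounded length, around which small angles cannot sum to $2\pi$. So on $\cS$ we have $q_p\ne0$ exactly when $t_e>0$.

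Put $w_b=J_bh(\nabla_b\phi^R)$ and $i_b=J_b\sin\nabla_b\phi^R$. The addition formula gives
\begin{equation}
H(\phi^R+\eta)-H(\eta)=H(\phi^R)-\sum_bw_bh_b+\sum_bi_b\sin t_b .
\label{shift}
\end{equation}
By (\ref{decay}), $H(\phi^R)=E_e+O(R^{-2})$, and $\beta R^{-2}\to0$.

Let $1_e$ be the unit current from $x$ to $y$. By (\ref{kappa}), $J\sin\nabla\phi-\kappa1_e$ is divergence free. Its restriction to the bonds inside $\Lambda$ has a divergence of zero sum, supported near the boundary, with $\ell^2$ norm $O(R^{-2})$. By the Poincar\'e inequality, this divergence is cancelled by a current inside $\Lambda$ of $\ell^2$ norm $O(R^{-1})$. The part of $i$ on the bonds leaving $\Lambda$ also has $\ell^2$ norm $O(R^{-1})$. Hence
\begin{equation}
i=\kappa1_e+k+r,\qquad \|r\|_2\le C/R,\quad\|k\|_1\le CR^{1/2},\quad\|k\|_\infty\le C,
\end{equation}
where $k$ is divergence free and supported inside $\Lambda$. On $\cS$ we have $\sum k_bt_b=0$. Changing variables by (\ref{shift}), we obtain
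\begin{equation}
P(\cN_e^+,\,q_p\ne0)=\ee^{-\beta E_e+o(1)}
\big\langle1_{\cS}\,1_{t_e>0}\,\ee^{-\beta\kappa\sin t_e+X}\big\rangle .
\label{tilt}
\end{equation}
Now $\eta$ has the equilibrium distribution, and $X=X_1+X_2+X_3$ with
\[
X_1=\beta\sum w_bh_b,\quad X_2=-\beta\sum r_b\sin t_b,\quad X_3=\beta\sum k_b(t_b-\sin t_b).
\]

The variable $t_e$ is confined to the scale $1/\beta$, so we integrate it separately. Let $\eta^\sigma$ be $\eta$ with $\eta_x$ replaced by $\eta_y+\sigma$, and let $I$ be the indicator of $0<t_e<\beta^{-1/2}$. Conditioning on all phases except $\eta_x$ shows that, for any local $\Phi\ge0$,
\[
\langle\Phi\rangle=\sqrt\beta\int_{-\pi}^{\pi}d\sigma\,
\big\langle I\,\ee^{-\beta[H(\eta^\sigma)-H(\eta)]}\,\Phi(\eta^\sigma)\big\rangle .
\]
With $\sigma=\xi/\beta$, the average in (\ref{tilt}) becomes
\begin{equation}
\beta^{-1/2}\int_0^{\beta\epsilon}d\xi\;\ee^{-\beta\kappa\sin(\xi/\beta)}\,\langle Y_\xi\rangle,
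\qquad
Y_\xi=I\,1_{\cS}(\eta^\sigma)\,\ee^{X(\eta^\sigma)-\beta[H(\eta^\sigma)-H(\eta)]} .
\label{xi}
\end{equation}

We show that $Y_\xi$ is uniformly integrable. Where $Y_\xi\ne0$, the configuration $\eta$ belongs to $\cS'=\{|t_b|\le3\epsilon\ \mbox{on}\ \cB\}$. Passing from $\eta$ to $\eta^\sigma$ changes only the bonds at $x$, each by at most $\sigma+\beta^{-1/2}$. The derivatives of $h(t)$ and $t-\sin t$ are $O(|t|)$, and $|r_b|\le C/R$. Therefore
\begin{equation}
Y_\xi\le I\,1_{\cS'}\exp\big[X(\eta)+C(1+\zeta+\epsilon\xi)\big],
\qquad\zeta=\sqrt\beta\sum_{b\ni x}|t_b| ,
\label{Y}
\end{equation}
with $C$ independent of $\epsilon$. All exponential moments of $\zeta$ are bounded, by (\ref{mom}). We treat the three parts of $X$ in turn.

For every real $n$, (\ref{cur}) gives $\langle\ee^{nX_2}\rangle\le\ee^{Cn^2\beta/R^2}\to1$. In particular $X_2\to0$ in probability.

For $X_3$ put $t_0=\beta^{-2/5}$. Since $|t-\sin t|\le C|t|h(t)$, on $\cS'$ we have
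\[
|X_3|\le C\beta\sum_b|k_b|\,\big(t_0+\epsilon1_{|t_b|>t_0}\big)h_b .
\]
The exponential moments of the first part tend to $1$ by (\ref{mom}), because $t_0\|k\|_1\to0$. Given $n>0$, take $\epsilon$ so small that $2n$ times the second part is at most $\frac14\beta\sum_{b\in\cB}J_bh_b1_{|t_b|>t_0}$. The exponential of this last sum is bounded by
\[
\prod_{b\in\cB}\big(1+\ee^{-\beta J_bh(t_0)/4}\,\ee^{\beta J_bh_b/2}\big).
\]
Expanding the product and applying (\ref{mom}) to each term bounds its mean by $(1+C\ee^{-\beta^{1/5}/C})^{CR^3}\to1$. By Cauchy--Schwarz, $\langle1_{\cS'}\ee^{n|X_3|}\rangle\le1+o(1)$. Since $P(\cS)\to1$ by (\ref{ld}), also $X_3\to0$ in probability.

For $X_1$ we need the stability of the loop. Define $W(f)=\sum_bJ_bh(\nabla_b\phi)(\nabla_bf)^2$. Direct expansion gives
\begin{equation}
\cE(f)-W(f)=Q(cf)+Q(sf).
\label{hess}
\end{equation}
Let $K=K_e\ge0$ be the operator representing $W$ on the space $\cD_e=\{f\in\cD:f_x=f_y\}$, with scalar product $\cE$. Its trace is at most $\sum_bh(\nabla_b\phi)<\infty$.

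For $f\in\cD_e$, both terms on the right of (\ref{hess}) are nonnegative, by (\ref{factor}) and (\ref{Qlow}). They vanish together only if $f=0$ on $U$ and $sf=f_xs$, which forces $f=0$. Since $K$ is compact, $K\le1-4\delta$ for some $\delta>0$.

Choose a finite set $B_1$ of bonds outside which $w_b\le\delta J_b$ for all large $R$, and let $W_1$ be the part of $W$ on $B_1$. There is a fixed box $\Lambda_1$ such that
\[
W_1(f)\le(1-3\delta)\,\cE_{\Lambda_1}(f)\qquad\mbox{whenever }f_x=f_y ,
\]
where $\cE_{\Lambda_1}$ contains only the bonds inside $\Lambda_1$. Otherwise, normalize counterexamples in growing boxes by $W_1(f)=1$ and $f_x=0$. A pointwise limit would have $\cE\le(1-3\delta)^{-1}$ and $W\ge1$, contradicting $K\le1-4\delta$.

On $\cS'$ write $t=\nabla f$ and apply this inequality to $f-t_e1_x$. Use $h(t)\le t^2/2\le(1+C\epsilon^2)h(t)$. For small $\epsilon$, and where $I=1$, the result is
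\[
X_1\le\beta\sum_b\tilde w_bh_b+C(1+\zeta),\qquad
\tilde w_b=(1-2\delta)J_b1_{b\subset\Lambda_1}+w_b1_{b\notin B_1}.
\]
Here $\tilde w_b\le(1-\delta)J_b$ and $\sum\tilde w_b\le C$. By (\ref{mom}), $\exp(\beta\sum\tilde w_bh_b)$ has a bounded moment of order $1+\delta$. We fix the other H\"older exponents in terms of $\delta$, and only then choose $\epsilon$. H\"older's inequality applied to (\ref{Y}) gives
\begin{equation}
\langle Y_\xi^{1+\delta/2}\rangle\le C\ee^{C\epsilon\xi}.
\label{ui}
\end{equation}

We can now take the limit at fixed $\xi$. The tail of $X_1$ outside a large finite set of bonds is uniformly small in mean, since $\beta\langle h_b\rangle\le C$. The terms $X_2$ and $X_3$ still vanish in probability after the change at $x$. Let $\gamma^0$ be the Gaussian field with its value at $x$ reset to its value at $y$. The Gaussian limit and (\ref{ui}) give
\[
\langle Y_\xi\rangle\to
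{\bf E}\Big[1_{0<\gamma_e<1}\,\ee^{\frac12W(\gamma^0)-\frac12[\cE(\gamma^0)-\cE(\gamma)]}\Big],
\]
where the difference of energies involves only the bonds at $x$.

Integrating over the value at $x$ turns the right side into the density of $\gamma_e$ at zero, multiplied by ${\bf E}[\ee^{W/2}\,|\,\gamma_e=0]$. The variance of $\gamma_e$ is ${\cal R}_e=2[G(0)-G(x-y)]$. The conditioned field is the standard Gaussian field of $\cD_e$. The limit is therefore $[2\pi{\cal R}_e\det(1-K)]^{-1/2}$.

For small $\epsilon$, (\ref{ui}) permits dominated convergence in (\ref{xi}), and the integral over $\xi$ contributes $1/\kappa$. Thus
\begin{equation}
P(\cN_e^+,\,q_p\ne0)=(1+o(1))\,A_e\,T^{1/2}\ee^{-E_e/T}.
\end{equation}
The event $\cN_e^-$ contributes equally. Summing over the disjoint events gives the lower bound in (III), and (\ref{loc}) gives the matching upper bound. This completes the proof.

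\medskip
Let us compare these results with the proposal of \cite{gov}. The exponential growth is confirmed for the phase energy (\ref{H}). By (\ref{loc}), all but an exponentially small fraction of the line length lies in loops around single bonds. The factor $T^{1/2}$ arises because the minimum is at the threshold of winding, where the torque $\kappa$ does not vanish. These loops are thermal fluctuations and are not metastable.

The activation energy, however, is about $0.46$ of the proposed value $2E_0$. If the diffusion energy of 3\,K is identified with $2E_0$, the equilibrium line length in the bcc phase model grows with an activation energy of about 1.4\,K. The observed equality of the two energies therefore cannot be attributed to the smallest topological defect of this model.

The existence of a loop below $E_0$ does not depend on the short-range approximation. Consider the full dipolar couplings, of either sign, with a flip cost $E_0=2\sum_{z'}J_{zz'}$. Turning two neighbors by $\pm\pi/2$ costs exactly $E_0$, by the same count as in (\ref{split}). Tilting a third dipole with $J_{xz}\ne J_{yz}$ lowers the energy at first order. A sufficiently small further turn of $x$ then creates a loop whose energy is still below $E_0$.

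For those long-range couplings we have proved only this energy bound. The sharp law concerns classical phases with finite-range unfrustrated couplings satisfying (\ref{crit}). It does not include quantum phase fluctuations or hybridization with phonons. It also gives the total equilibrium length, which need not be the length of a pre-existing pinned network.

In summary, we have identified the least-energy vortex loop of the cosine phase model on the three cubic lattices. We have derived the exact exponent and prefactor of the defect density in the infinite crystal. For bcc Helium, (\ref{length}) offers a test at different molar volumes. If the measured lines are equilibrium classical phase defects, a plot of $\log(\ell/T^{1/2})$ against $1/T$ should have a low-temperature slope close to $-0.93E_0$ rather than $-2E_0$.

\end{document}
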